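\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Multiplicative functions additive on Fibonacci numbers]
{The positive integer-valued multiplicative functions that are additive on
the Fibonacci numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k\geq2$, and let $f:\N\to\N$ be a multiplicative function with
\[
 f(F_{n_1}+\dots+F_{n_k})=f(F_{n_1})+\dots+f(F_{n_k})
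 \qquad(n_1,\dots,n_k\geq1).
\]
For $k=2$, Park found examples other than the identity.  For every $k$ we
determine all solutions that fix the powers of Wall--Sun--Sun primes (no such
prime is known).  They correspond bijectively to the maps between primes that
preserve divisibility signatures.  We also prove unconditionally that
uniqueness fails for $k=3$, and we give a criterion for its failure, valid for
all $k$, that involves only the size of two prime factors of a Fibonacci
number.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}

Let $k\geq2$.  A set $E\subseteq\N$ is a \emph{$k$-additive uniqueness set},
or a \emph{$k$-AU set}, if the identity is the only multiplicative function
$f:\N\to\mathbb C$ such that
\[
 f(a_1+\dots+a_k)=f(a_1)+\dots+f(a_k)\qquad(a_1,\dots,a_k\in E).
\]
The property depends on $k$.  The positive squares are not a $2$-AU set
\cite{Chung}, but they are a $k$-AU set for each $k\geq3$ \cite{ParkSquares}.

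The subject began with Spiro \cite{Spiro}, who asked whether the Fibonacci
numbers form a $2$-AU set.  Her question concerns the case $k=2$ of
\begin{equation}\label{eq:main}
 f(F_{n_1}+\dots+F_{n_k})=f(F_{n_1})+\dots+f(F_{n_k})
 \qquad(n_1,\dots,n_k\geq1).
\end{equation}
Park \cite{Park} recently showed that the answer is no.  The primes $557$ and
$2417$ divide the same sums $F_n+F_m$; in his terminology they have the same
\emph{signature}.  Exchanging them gives a solution $f:\N\to\N$.  He found
five more pairs by a test on fourth-power residues, and asked whether there
are infinitely many.  His paper does not determine the set of solutions, nor
whether a third summand restores uniqueness, as it does for the squares.

Our main result, Theorem~\ref{thm:class}, is a converse to Park's
construction.  For every $k\geq2$, the positive integer-valued solutions of
\eqref{eq:main} are exactly the functions given on prime powers by
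\[
 f(p^j)=p^{j-1}\prod_{\pi(\ell)=p}\ell,
\]
where $\pi$ sends each prime $\ell$ to a prime of the same signature.  There
is one proviso: the theorem concerns functions that fix the powers of
Wall--Sun--Sun primes.  No such prime is known, and there is none below
$9.7\cdot10^{14}$ \cite{DK}.  We do not assume that $f$ moves only finitely
many primes.  The main task is in fact to exclude infinite cascades, in which a
change at one prime power is compensated at larger and larger primes.

We also strengthen the existence result.  The Fibonacci numbers are not a
$3$-AU set (Theorem~\ref{thm:three}).  For arbitrary $k$ and prime $r\geq7$,
any two prime factors of $F_r$ larger than $\exp(4r^{k/(k+1)})$ give a
counterexample, with no test on residues (Theorem~\ref{thm:size}).  We do not
settle Park's question on infinitude.  We show that its answer is positive
unless the Lucas number $L_{5r}$ has more than $r^{1/3}/5$ prime factors,
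counted with multiplicity, for every large prime $r$.  The closest earlier
result of this type is due to Ska\l ba \cite{Skalba}: if $2^n-1$ has fewer than
$\log n/\log3$ prime factors, then one of them divides no number $2^a+2^b+1$.
Elsholtz \cite{Elsholtz} extended it to more summands.

Section~\ref{sec:explicit} gives the counterexample for three summands, and
Section~\ref{sec:signature} states the classification.
Section~\ref{sec:lemmas} supplies two lemmas on prime divisors of $F_n+F_m$,
from which the classification is deduced in Section~\ref{sec:proof}.  The size
criterion occupies Section~\ref{sec:size}, and Section~\ref{sec:verify}
comments on the one numerical table.

\section{An explicit counterexample for three summands}\label{sec:explicit}

Put $\phi=(1+\sqrt5)/2$.  For $n\in\Z$ the Fibonacci and Lucas numbers are
given by
\[
 \sqrt5\,F_n=\phi^n-(-\phi)^{-n},\qquad L_n=\phi^n+(-\phi)^{-n}.
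\]
We shall often use
\begin{equation}\label{eq:basic}
 \phi^n=F_n\phi+F_{n-1},\qquad \phi^{2n}-(-1)^n=\sqrt5\,\phi^nF_n.
\end{equation}
In particular, $4n$ is a period of both sequences modulo $F_n$.
Multiplicative functions satisfy $f(1)=1$, and $\ind$ denotes the indicator
of a condition.

Take the last pair of primes in Park's list,
\[
 p=9375829,\qquad q=86020717;\qquad F_{73}=pq.
\]

\begin{theorem}\label{thm:three}
For every integer $S=\pm F_{n_1}\pm F_{n_2}\pm F_{n_3}$ with
$n_1,n_2,n_3\in\Z$,
\[
 p\mid S\quad\Longleftrightarrow\quad q\mid S.
\]
Hence $f(N)=N(q/p)^{\ind_{p\mid N}-\ind_{q\mid N}}$ is a multiplicative
function $\N\to\N$, different from the identity, that satisfies
\eqref{eq:main} for both $k=2$ and $k=3$.
\end{theorem}

\begin{proof}
The first assertion shows that $f$ fixes every sum of at most three positive
Fibonacci numbers, so it implies the second.

Put $c=F_{72}$.  Modulo $F_{73}$, \eqref{eq:basic} gives $c^2\equiv-1$ and
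$F_{n+73}\equiv cF_n$.  Since $F_{-i}=\pm F_i$, each term of $S$ is congruent
to $\pm F_i$ or to $\pm cF_i$ with $0\leq i\leq36$, and
$cF_i\equiv\pm F_{73-i}$.  Two of the three terms are of the same type.  Thus
$S$ or $cS$ is congruent modulo $F_{73}$ to
\[
 S'=\pm F_n\pm x,\qquad x=F_a\pm F_b,\qquad
 0\leq b\leq a\leq\min(n,36),\quad n\leq72.
\]
It is enough to show that $S'=0$ whenever $S'$ is divisible by a prime
$\ell\in\{p,q\}$.  This is clear for $n\leq32$, since $3F_{32}<p$.  For
$33\leq n\leq72$ we shall deduce $x=F_n$ from $x\equiv\pm F_n\pmod\ell$.
Then $S'=0$, because $\ell\nmid2F_n$.

Let $\delta(x)$ be the distance from $x$ to the set $\{F_j:j\geq0\}$.  For
$x=F_a\pm F_b$, this distance itself belongs to that set.  Indeed,
$\delta(F_a+F_b)=F_b$ for $b\leq a-3$, and $\delta(F_a-F_b)=F_b$ for
$b\leq a-4$.  In the other cases either $\delta(x)\leq1$, or one of
\begin{gather*}
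 2F_a=F_{a+1}+F_{a-2},\qquad F_a+F_{a-2}=F_{a+1}-F_{a-3},\\
 F_a-F_{a-3}=F_{a-1}+F_{a-4}
\end{gather*}
brings us back to these two.

Let $\rho$ and $\rho'$ be the distances from $F_n$ to $p\Z$ and to $q\Z$.  If
$\ell=q$, then $x=\rho'$, as $0\leq x\leq2F_{36}<q/2$.  If $\ell=p$ and $x<2p$,
then $x$ is one of $\rho$, $p-\rho$, $p+\rho$, $2p-\rho$.
Table~\ref{tab:73} lists $\delta$ at these five numbers.  None of the values
is a positive Fibonacci number, and the value $0$ occurs only at $x=F_n$.

Finally, if $\ell=p$ and $x\geq2p$, then $x$ is $F_{36}+F_{34}$, $F_{37}$ or
$2F_{36}$.  This requires $\rho=1881581$, $3969670$ or $1733217$,
respectively.  Only the second value appears in the column $\rho$, and it
appears only for $n=37$.
\end{proof}

\begin{table}[p]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|rrrrr|rr}
\toprule
$n$&$\rho$&$\delta(\rho)$&$\delta(p-\rho)$&$\delta(p+\rho)$&$\delta(2p-\rho)$
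&$\rho'$&$\delta(\rho')$\\
\midrule
33&3524578&0&148364&2029945&296728&3524578&0\\
34&3672942&148364&0&1881581&148364&5702887&0\\
35&148364&26971&0&296728&3672942&9227465&0\\
36&3821306&296728&148364&1733217&0&14930352&0\\
37&3969670&445092&296728&1584853&148364&24157817&0\\
38&1584853&238584&1436489&1733217&2236453&39088169&0\\
39&2384817&206508&1288125&2533181&1436489&22774731&1383086\\
40&799964&32076&651600&948328&3021342&16313438&1383086\\
41&3184781&339797&488161&2369742&636525&6461293&758406\\
42&3984745&460167&311803&1569778&163439&9852145&624680\\
43&2206303&27994&1466639&2354667&1615003&3390852&133726\\
44&1778442&399867&1630078&1926806&2042864&13242997&1687355\\
45&427861&86368&279497&576225&3393445&16633849&1703497\\
46&1350581&4312&1202217&1498945&2470725&29876846&5719029\\
47&922720&90680&774356&1071084&2898586&39510022&421853\\
48&2273301&94992&1399641&2421665&1548005&9633176&405711\\
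49&3196021&328557&476921&2358502&625285&36877519&2210650\\
50&3906507&381929&233565&1648016&85201&27244343&3086526\\
51&710486&121554&562122&858850&3110820&21898855&2258962\\
52&4616993&1085894&944051&937530&795687&5345488&357399\\
53&4048350&523772&375408&1506173&227044&16553367&1623015\\
54&568643&54414&420279&717007&3252663&11207879&1980414\\
55&3479707&44871&193235&2074816&341599&27761246&3603429\\
56&2911064&613514&761878&2643459&910242&38969125&119044\\
57&2985058&539520&687884&2569465&836248&19290346&4359994\\
58&73994&1031&74370&222358&3747312&19678779&4479038\\
59&3059052&465526&613890&2495471&762254&388433&70622\\
60&3133046&391532&539896&2421477&688260&20067212&4090605\\
61&3183731&340847&489211&2370792&637575&20455645&3702172\\
62&50685&4317&97679&199049&3770621&40522857&1434688\\
63&3234416&290162&438526&2320107&586890&25042215&884398\\
64&3285101&239477&387841&2269422&536205&15480642&550290\\
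65&2856312&668266&816630&2698211&964994&9561573&334108\\
66&428789&85440&280425&577153&3392517&5919069&216182\\
67&2427523&249214&1245419&2575887&1393783&3642504&117926\\
68&1998734&179575&1674208&2147098&1822572&2276565&98256\\
69&4426257&901679&753315&1128266&604951&1365939&19670\\
70&2950838&573740&722104&2603685&870468&910626&78586\\
71, 72&1475419&129150&1327055&1623783&2345887&455313&58916\\
\bottomrule
\end{tabular}
\medskip
\caption{The certificate for $F_{73}=9375829\cdot86020717$.}\label{tab:73}
\end{table}

\section{The general prime-signature construction}\label{sec:signature}

The \emph{rank} $z(d)$ of $d\in\N$ is the least $n\geq1$ with $d\mid F_n$.  We
use the following classical facts; see \cite{Lengyel} for the valuations.
One has $d\mid F_n$ if and only if $z(d)\mid n$.  For a prime $p\neq5$ the rank
divides $p-1$ or $p+1$, while $z(5)=5$.  If $p$ is odd, then
\begin{equation}\label{eq:valuation}
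 v_p(F_{jz(p)})=v_p(F_{z(p)})+v_p(j).
\end{equation}
The valuation $v_2(F_n)$ takes every nonnegative value except $2$.

A \emph{Wall--Sun--Sun prime} is a prime $p$ with $p^2\mid F_{z(p)}$.  We call
all other odd primes \emph{ordinary}.  If $\lambda$ is ordinary, then
$z(\lambda)\geq4$ and
\begin{equation}\label{eq:ordinary}
 z(\lambda^{b+1})=z(\lambda)\lambda^b,\qquad
 \lambda^{b+1}\parallel F_{z(\lambda)\lambda^b}\qquad(b\geq0).
\end{equation}
For $b\geq1$, the largest prime factor of $z(\lambda)\lambda^b$ is $\lambda$.
Hence a given integer is the rank of at most one power $\lambda^{b+1}$ with
$\lambda$ ordinary and $b\geq1$.

Let $\cA_k$ be the set of nonempty sums of at most $k$ positive Fibonacci
numbers.  For $k=2$ the next lemma is known; see \cite[Section~1]{Park}.

\begin{lemma}\label{lem:fix}
A multiplicative function $f$ satisfies \eqref{eq:main} if and only if
$f(s)=s$ for all $s\in\cA_k$.  In that case $f$ fixes every power of $2$.
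\end{lemma}

\begin{proof}
Sufficiency is clear.  Assume \eqref{eq:main} and put $c=f(2)-1$.  Adding $k-2$
ones to both sides of $F_{n+1}+F_{n-2}=2F_n$ gives
$f(F_{n+1})+f(F_{n-2})=2f(F_n)$ for $n\geq3$.  By induction,
$f(F_n)=1+c(F_n-1)$.  By splitting terms with the recurrence, any $s\in\cA_k$
with $s\geq k$ can be written with exactly $k$ terms, so $f(s)=k+c(s-k)$.
Taking $s=F_n$ yields $c=1$.  If $s<k$, choose $F_n\geq k$ prime to $s$.  Then
$sF_n\in\cA_k$, and $f(s)F_n=sF_n$.

Finally, $f(2F_n)=2f(F_n)\neq0$ gives $f(2^{a+1})=2f(2^a)$ for $a\neq2$, and
$f(8)=f(F_6)=8$.
\end{proof}

Write $p\sim_kq$ if the primes $p$ and $q$ divide the same members of $\cA_k$.
Such primes have the same rank $r$.  The classes of $\sim_k$ are therefore
finite, and $p\sim_kq$ can be decided by inspecting indices modulo $4r$.  Call
a map $\pi$ from the set of ordinary primes to itself \emph{$k$-admissible} if
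$\pi(\ell)\sim_k\ell$ for all $\ell$; it need not be injective.  Put
\begin{equation}\label{eq:fpi}
 f_\pi(N)=N\prod_{\ell\text{ ordinary}}
 \ell^{\,\ind_{\pi(\ell)\mid N}-\ind_{\ell\mid N}}.
\end{equation}
Only finitely many factors differ from $1$.  The function $f_\pi$ is
multiplicative and takes values in $\N$.  It fixes $\cA_k$ and the powers of
all primes that are not ordinary.  For ordinary $p$, the value $f_\pi(p^j)$ is
$p^{j-1}$ times the product of the primes in $\pi^{-1}(p)$, so $f_\pi$
determines $\pi$.  Park's exchange of two primes is the case of a
transposition.

\begin{theorem}\label{thm:class}
Let $k\geq2$, and let $f:\N\to\N$ be a multiplicative function that fixes the
powers of the Wall--Sun--Sun primes, if there are any.  Then $f$ satisfies
\eqref{eq:main} if and only if $f=f_\pi$ for a $k$-admissible map $\pi$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

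\begin{corollary}\label{cor:count}
The number of solutions in Theorem~\ref{thm:class} is $\prod_C|C|^{|C|}$, where
$C$ runs over the $\sim_k$-classes of ordinary primes.  It is finite if only
finitely many classes have $|C|\geq2$, and is $2^{\aleph_0}$ otherwise.  Among
these solutions, only the identity is injective, and only the identity is
completely multiplicative.
\end{corollary}

\begin{proof}
The count is immediate.  If $f=f_\pi$ is injective, then $f(p)\neq1$ for all
$p$, so $\pi$ permutes each class.  Were $\pi(p)\neq p$, we would have
$f(p\,\pi(p))=f(p)p=f(p^2)$.  If $f$ is completely multiplicative, then
$f(p)^2=f(p^2)=pf(p)$.
\end{proof}

\section{Prime divisors of Fibonacci sums}\label{sec:lemmas}

For $n$ odd and $m$ even we have
\begin{equation}\label{eq:binet}
 \sqrt5\,(F_n+F_m)=\phi^n+\phi^{-n}+\phi^m-\phi^{-m}.
\end{equation}
Given a prime $q\neq5$, let $\fq$ be a prime ideal of $\Z[\phi]$ above it.  By
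\eqref{eq:basic},
\begin{equation}\label{eq:order}
 \phi^h\equiv1\pmod\fq,\quad h\text{ even}
 \qquad\Longrightarrow\qquad q\mid F_h.
\end{equation}
The first lemma bounds, uniformly in $q$, how often $q$ divides such a sum.

\begin{lemma}\label{lem:count}
For every prime $q$ and every $X\in\N$, the number of pairs
$(n,m)\in[1,X]^2$ with $n$ odd, $m$ even and $q\mid F_n+F_m$ is
$O(X^2/(\log q)^2)$.  The implied constant is absolute.
\end{lemma}

\begin{proof}
We may assume that $q$ is large and that $q\leq2F_X$, so that $X\gg\log q$.
Put $H=\lfloor(\log q)/10\rfloor$.  It suffices to show, for fixed odd $n$ and
even $m$, that
\[
 Z=\{(a,b)\in\{0,\dots,H\}^2:q\mid F_{n+2a}+F_{m+2b}\}
\]
has at most $36$ elements.

By the addition formula, the vectors $(F_{2a-1},F_{2a},F_{2b-1},F_{2b})$ with
$(a,b)\in Z$ are orthogonal modulo $q$ to $(F_n,F_{n+1},F_m,F_{m+1})$, which is
nonzero modulo $q$.  The determinant of any four of them is thus a multiple of
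$q$.  Its absolute value is at most $24\phi^{8H}<q$, so it vanishes.
Consequently there are real $c_1,\dots,c_4$, not all zero, with
\[
 c_1\phi^{2a}+c_2\phi^{-2a}+c_3\phi^{2b}+c_4\phi^{-2b}=0\qquad((a,b)\in Z).
\]
At each point of $Z$, the two terms of largest absolute value are nonzero, and
their absolute values differ by a factor of at most $3$.  The ratio of two
given terms is a constant times $\phi^{\pm2j}$, where $j$ is one of $2a$, $2b$,
$a+b$, $a-b$.  Since $\phi^6>9$, each of the six pairs of terms allows at most
three values of $j$.  Hence $Z$ is covered by $18$ lines with directions
$(1,0)$, $(0,1)$, $(1,1)$ or $(1,-1)$.

Number the points of $\{0,\dots,H\}^2$ on such a line consecutively by
$t=0,1,\dots$, so that $t\leq H$.  Along the line, the right side of
\eqref{eq:binet} has the form $A\phi^{2t}+B+C\phi^{-2t}$, where $(A,C)$ is one
of
\[
 (x,x^{-1}),\quad(y,-y^{-1}),\quad(x+y,\,x^{-1}-y^{-1}),\quad
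 (x-y^{-1},\,x^{-1}+y)
\]
and $x,y$ are powers of $\phi$.  As $q$ is odd, $A$ and $C$ are not both zero
modulo $\fq$.  So the expression vanishes for at most two residues of
$\phi^{2t}$.  Different $t$ give different residues, by \eqref{eq:order} and
$F_{2H}<q$.  Each line therefore contains at most two points of $Z$.
\end{proof}

The second lemma lifts the relation $F_1+F_{-2}=0$ to prime powers.  For a
given $r\in\N$ put
\begin{equation}\label{eq:s}
 s(x,y)=F_{1+4rx}+F_{-2+4ry}\qquad(x,y\in\Z).
\end{equation}
Modulo $F_{rd}$, this number depends only on $x$ and $y$ modulo $d$.  In
particular, $F_r\mid s(x,y)$.  For $x,y\geq1$ it belongs to $\cA_2$.

\begin{lemma}\label{lem:lift}
Let $\lambda$ be an ordinary prime of rank $r$.
\begin{enumerate}
\item For $x\neq x'$ one has
$v_\lambda(s(x,y)-s(x',y))=1+v_\lambda(x-x')$.  Hence, given $y$ and $a\geq0$,
exactly one class of $x$ modulo $\lambda^a$ satisfies
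$\lambda^{a+1}\mid s(x,y)$.
\item Let $q$ be a prime of rank $r\lambda^b$, where $b\geq1$.  For any $x,y$,
the numbers
\[
 s_j=s(x-3j\lambda^{b-1},\,y+j\lambda^{b-1})\qquad(0\leq j<\lambda)
\]
are all congruent modulo $\lambda^{b+1}$, and they are not all divisible by
$q$.
\item For $q$ and $b$ as in {\rm(2)}, some $s\in\cA_2$ satisfies
$\lambda^{b+1}\parallel s$ and $q\nmid s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference equals $L_{1+2r(x+x')}F_{2r(x-x')}$.  The first factor is
$\pm1$ modulo $F_r$ by \eqref{eq:basic}, and \eqref{eq:valuation} applies to
the second.  It follows that $x\mapsto s(x,y)/\lambda$ permutes the residues
modulo $\lambda^a$.

(2) Put $n=1+4rx$, $m=-2+4ry$ and $h=4r\lambda^{b-1}$, so that
$s_j=F_{n-3jh}+F_{m+jh}$.  Since $\phi^h\equiv1\pmod{\lambda^b}$, we have
$\phi^{jh}\equiv1+j(\phi^h-1)\pmod{\lambda^{2b}}$ for all $j\in\Z$.  Thus
$F_{jh}\equiv jF_h$ and $L_{jh}\equiv2$ modulo $\lambda^{2b}$.  The identity
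$2F_{u+v}=F_uL_v+L_uF_v$ gives
\[
 2(s_j-s_0)\equiv jF_h(L_m-3L_n)\pmod{\lambda^{2b}}.
\]
Here $\lambda^b\mid F_h$ and $L_m-3L_n\equiv L_{-2}-3L_1=0\pmod\lambda$.  This
proves the congruence.

The rank of $q$ divides $h\lambda/4$ but not $h$, and $q\notin\{5,\lambda\}$.
By \eqref{eq:basic} and \eqref{eq:order}, $\omega=\phi^h$ has order $\lambda$
modulo $\fq$.  As $\lambda$ is odd, \eqref{eq:binet} shows that
\[
 \sqrt5\sum_{j=0}^{\lambda-1}\omega^{-j}s_j
 =\sum_{j=0}^{\lambda-1}
 \bigl(\phi^n\omega^{-4j}+\phi^{-n}\omega^{2j}+\phi^m-\phi^{-m}\omega^{-2j}\bigr)
\]
is congruent to $\lambda\phi^m$, which is nonzero modulo $\fq$.

(3) By (1), (2) and periodicity, there are $x,y\geq1$ such that $s(x,y)$ is
divisible by $\lambda^{b+1}$ and not by $q$.  The same holds for
$s(x+\lambda^b,y)$.  By (1), these two numbers are not both divisible by
$\lambda^{b+2}$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

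We determine the exponent of one prime at a time.  The following statement
applies to every solution $f:\N\to\N$, whether or not it moves a
Wall--Sun--Sun prime.

\begin{proposition}\label{prop:local}
Let $f:\N\to\N$ be multiplicative and fix every member of $\cA_2$.  Let $\ell$
be an ordinary prime that divides no value $f(W^j)$ with $W$ a Wall--Sun--Sun
prime.  Then there is an ordinary prime $p$ such that
\[
 v_\ell(f(N))=v_\ell(N)+\ind_{p\mid N}-\ind_{\ell\mid N}\qquad(N\in\N).
\]
\end{proposition}

\begin{proof}
Put $r=z(\ell)$ and $w(N)=v_\ell(f(N))\geq0$.  Define $\tau$ on prime powers
by $\tau(q^j)=w(q^j)-w(q^{j-1})-\ind_{q=\ell}$.  With $Q$ running over prime
powers greater than $1$,
\begin{equation}\label{eq:tau}
 w(N)-v_\ell(N)=\sum_{Q\mid N}\tau(Q).
\end{equation}
Both $w$ and $\tau$ vanish on the powers of primes that are not ordinary.  The
left side of \eqref{eq:tau} is zero for $N=F_n$, so M\"obius inversion gives
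\begin{equation}\label{eq:rank}
 \sum_{z(Q)=n}\tau(Q)=0\qquad(n\geq1).
\end{equation}

\emph{Step 1: the primes of rank $r$.}
Suppose that $z(\lambda^{b+1})=r$ with $\lambda$ ordinary and $b\geq1$.  By
\eqref{eq:ordinary}, $f(\lambda^b)$ divides $F_{r/\lambda}$, so
$w(\lambda^b)=0$.  By Lemma~\ref{lem:lift}(3), applied with $q=\ell$, the value
$f(\lambda^{b+1})$ also divides a number prime to $\ell$.  Hence
$\tau(\lambda^{b+1})=0$.  Whether or not such a power exists,
\eqref{eq:rank} for $n=r$ therefore reads $\sum_{z(q)=r}w(q)=1$, the sum being
over primes.  Let $p$ be the prime of rank $r$ with $w(p)=1$.  It is ordinary,
and it may equal $\ell$.

\emph{Step 2: the other primes.}
Let $\cH$ be the set of primes $q\neq p$ with $w(q)>0$, and call $w(q)$ the
\emph{weight} of $q$.  No member of $\cH$ has rank $r$.  By \eqref{eq:rank},
each $q\in\cH$ has the same rank as a power $q^*=\lambda^{b+1}$ with $\lambda$
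ordinary and $b\geq1$, and this power is unique.  We say that $q$ is a
\emph{child} of $\lambda$, of \emph{level} $b$.  By \eqref{eq:rank} and Step~1,
\[
 \tau(\lambda^{b+1})=-\sum_{q\in\cH,\ q^*=\lambda^{b+1}}w(q)
\]
for every ordinary $\lambda$ and every $b\geq1$.  So \eqref{eq:tau} becomes
\begin{equation}\label{eq:balance}
 w(N)-v_\ell(N)=\ind_{p\mid N}-\ind_{\ell\mid N}
 +\sum_{q\in\cH}w(q)\bigl(\ind_{q\mid N}-\ind_{q^*\mid N}\bigr).
\end{equation}
It remains to prove that $\cH$ is empty.

Since $w(\lambda^{B+1})\geq0$, the children of $\lambda$ of level at most $B$
have total weight at most $w(\lambda)+B\ind_{\lambda=\ell}$.  In particular,
only $\ell$, $p$ and members of $\cH$ can have children.  Let $\cH_1$ be the
set of children of $\ell$ and $p$, and let $n_b$ be the total weight of its
members of level $b$.  Then
\begin{equation}\label{eq:linear}
 n_1+\dots+n_B\leq B+1.
\end{equation}
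A child has larger rank than its parent, so every member of
$\cH\setminus\cH_1$ descends from exactly one member of $\cH_1$.

Let $q\in\cH_1$ have parent $\lambda$ and level $b$, and put
$u=z(q)-1\geq4\lambda^b-1$.  Regard $\{q\}$ as generation $0$ of its family.
Each generation has total weight at most $w(q)$.  Every prime $\mu$ satisfies
$\mu\geq z(\mu)-1$, so each of its children $q'$ satisfies
$z(q')-1\geq z(\mu)\mu-1\geq(z(\mu)-1)^2$.  Hence the primes of generation $i$
are at least $u^{2^i}$.  Together with \eqref{eq:linear}, this gives
\begin{equation}\label{eq:thin}
 \sum_{q\in\cH}\frac{w(q)}{(\log q)^2}\ll\sum_{b\geq1}\frac{n_b}{b^2}<\infty.
\end{equation}

\emph{Step 3: averaging.}
Let $R=\operatorname{lcm}(\ell,p)$, define $s(x,y)$ by \eqref{eq:s}, and for
$a\geq1$ put
\[
 U_a=\{(x,y)\in\N^2:R^{a+1}\mid s(x,y)\}.
\]
This is a union of residue classes modulo $R^a$.  By Lemma~\ref{lem:lift}(1),
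it contains exactly one class of $x$ for each $y$.  Let $d_a(q)$ be the
relative density in $U_a$ of the pairs with $q\mid s(x,y)$; it exists by
periodicity.

For $(x,y)\in U_a$, the number $s=s(x,y)$ is fixed by $f$.  It is divisible by
$\ell$, by $p$, and by $q^*$ for every $q\in\cH_1$ of level at most $a$.  Thus
\eqref{eq:balance} gives
\[
 n_1+\dots+n_a\leq\sum_{q\in\cH}w(q)\ind_{q\mid s}.
\]
Average over $U_a\cap[1,X]^2$ and let $X\to\infty$.  By Lemma~\ref{lem:count},
the average of $\ind_{q\mid s}$ is $O((\log q)^{-2})$, uniformly in $q$ and in
$X\geq R^a$.  In view of \eqref{eq:thin}, dominated convergence applies, and
\begin{equation}\label{eq:average}
 n_1+\dots+n_a\leq\sum_{q\in\cH}w(q)d_a(q).
\end{equation}

\emph{Step 4: the densities.}
Let $q\in\cH$ have parent $\lambda$ and level $b$.  We claim that
\begin{equation}\label{eq:densities}
 d_a(q)\leq
 \begin{cases}
 1-1/\lambda,&q\in\cH_1,\ b\leq a,\\
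 2\lambda^{a-b},&q\in\cH_1,\ b>a,\\
 2/\lambda,&q\notin\cH_1.
 \end{cases}
\end{equation}
In the first case, $U_a$ is equidistributed among the $\lambda^b$ classes of
$(x,y)$ modulo $\lambda^b$ on which $\lambda^{b+1}\mid s(x,y)$, because these
classes are parametrized by $y$.  Divisibility by $q$ depends only on the
class.  Lemma~\ref{lem:lift}(2) partitions the classes into groups of
$\lambda$, and each group contains a class on which $q\nmid s(x,y)$.

For the other cases, split $U_a$ into progressions $(x+jR^a,y)$, $j\geq0$.
Along each of them $\sqrt5\,s=A\omega^j+B+A^{-1}\omega^{-j}$, where $A$ is a
unit and $\omega=\phi^{4rR^a}$.  If $\omega$ has order $d$ modulo $\fq$, it
follows that $d_a(q)\leq2/d$.  Also $q\neq5$, since $z(q)\geq3r$, so
$z(q)\mid4rR^ad$ by \eqref{eq:order}.  In the second case $z(q)=r\lambda^b$,
whence $\lambda^{b-a}\mid d$.  In the third case $\lambda\in\cH$, so
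$\lambda\neq\ell,p$ and $\lambda\geq z(\lambda)-1>r$.  Then $\lambda\nmid4rR$,
whence $\lambda\mid d$.  This proves \eqref{eq:densities}.

\emph{Step 5: conclusion.}
Let $q\in\cH_1$, with $\lambda,b,u$ as in Step~2.  By the third case of
\eqref{eq:densities}, the proper descendants of $q$ contribute at most
\[
 w(q)\sum_{i\geq0}\frac2{u^{2^i}}\leq\frac{2w(q)}{u-1}
 \leq\frac{w(q)}{2\lambda^b-1}\leq\frac{3w(q)}{5\lambda^b}
\]
to the right side of \eqref{eq:average}.  The whole family of $q$ therefore
contributes at most $(1-\frac2{5R})w(q)$ if $b\leq a$, and at most
$3\cdot3^{a-b}w(q)$ if $b>a$.  So \eqref{eq:average} implies
\[
 n_1+\dots+n_a\leq8R\sum_{b>a}3^{a-b}n_b\qquad(a\geq1).
\]
For $\frac12<\theta<1$, the series $G(\theta)=\sum_bn_b\theta^b$ converges by
\eqref{eq:linear}.  Multiplying the last inequality by $\theta^a$ and summing
over $a$, we obtain
\[
 \frac{G(\theta)}{1-\theta}\leq8R\,G(\theta)\sum_{j\geq1}(3\theta)^{-j}
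 \leq16R\,G(\theta).
\]
For $\theta$ close to $1$ this forces $G(\theta)=0$.  Hence $\cH_1$ is empty,
and so is $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Every $f_\pi$ is a solution by Lemma~\ref{lem:fix}.  Conversely, let $f$ be a
solution as in the theorem.  Proposition~\ref{prop:local} assigns an ordinary
prime $\pi(\ell)=p$ to each ordinary $\ell$.  Since $f$ fixes $\cA_k$, we have
$\pi(\ell)\sim_k\ell$.

If $\ell$ is not ordinary, then $f$ fixes its powers.  A power $Q$ of an
ordinary prime exactly divides some $F_n$, by \eqref{eq:ordinary}.  Thus
$f(Q)\ell^{v_\ell(F_n)}$ divides $f(F_n)=F_n$, and $\ell\nmid f(Q)$.  It
follows that $v_\ell(f(N))=v_\ell(N)$ for all $N$.  So $f(N)$ and $f_\pi(N)$
have the same valuation at every prime.
\end{proof}

\section{A size criterion for further counterexamples}\label{sec:size}

We now show that sufficiently large primes of suitable rank have equal
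signatures automatically.  Let $\Omega(N)$ be the number of prime factors of
$N$, counted with multiplicity.

\begin{theorem}\label{thm:size}
Let $r\geq7$ be prime.
\begin{enumerate}
\item If $k\geq2$ and $p,q$ are prime factors of $F_r$ larger than
$\exp(4r^{k/(k+1)})$, then $p\sim_kq$.
\item If $p,q$ are prime factors of $L_{5r}/L_r$ larger than $\exp(4r^{2/3})$,
then $p\sim_2q$.
\item If $\Omega(L_{5r})\leq r^{1/3}/5$, then there are distinct primes
$p\sim_2q$ of rank $10r$.
\end{enumerate}
\end{theorem}

Any two distinct primes with $p\sim_kq$ give a solution of \eqref{eq:main}
other than the identity, by the formula in Theorem~\ref{thm:three}.

The proof lifts a congruence to characteristic zero.  It begins by making all
exponents small with a common multiplier, a device used for sparse polynomials
over finite fields by Canetti et al.\ \cite{Canetti}; see also \cite{Kelley}.

Let $K$ be $\Q(\sqrt5,i)$ or $\Q(e^{2\pi i/5})$, with ring of integers $\cO$.
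Let $\omega\in K$ be a root of unity, and put $\gamma=\phi/\omega$.  For every
$t\geq1$, the polynomial $X^t-\gamma$ is irreducible over $K$.  Otherwise
Capelli's theorem would give $\beta\in K$ with $\gamma=\beta^d$, $d\geq2$, or
with $\gamma=-4\beta^4$.  Then $\phi^2$ would equal $(\beta\bar\beta)^d$ or
$(2\beta\bar\beta)^4$.  This is impossible, because $\beta\bar\beta$ is totally
positive and $\phi^2$ generates the totally positive units of $\Q(\sqrt5)$.

Let $\xi$ be a complex root of $X^t-\gamma$, and suppose that
$tt'\equiv1\pmod r$.  For each prime ideal $\fp$ of $\cO$ with
$\gamma^r\equiv1\pmod\fp$, reduction modulo $\fp$ extends to a homomorphism
\begin{equation}\label{eq:hom}
 \cO[\xi]\longrightarrow\cO/\fp,\qquad \xi\longmapsto\gamma^{t'}.
\end{equation}
It sends $\xi^u$ to $\gamma^n$ whenever $u\equiv tn\pmod r$.

\begin{lemma}\label{lem:zero}
Let $k\geq2$, let $r$ and $p$ be primes with
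$\exp(4r^{k/(k+1)})<p\leq\phi^{4r}$, and let $\fp$ lie above $p$.  Suppose that
\[
 \gamma^r\equiv1,\qquad
 \sum_{j=1}^k(\epsilon_j\gamma^{n_j}+\epsilon_j'\gamma^{-n_j})\equiv0
 \pmod\fp,
\]
where $\epsilon_j,\epsilon_j'\in K$ are roots of unity.  Then there are
integers $1\leq t<r$ and $u_j\equiv tn_j\pmod r$ such that, for $\xi^t=\gamma$,
\[
 \sum_{j=1}^k(\epsilon_j\xi^{u_j}+\epsilon_j'\xi^{-u_j})=0.
\]
\end{lemma}

\begin{proof}
Put $H=r^{k/(k+1)}$, so that $H<r\log\phi$.  The integer vectors
$(t,u_1,\dots,u_k)$ with $u_j\equiv tn_j\pmod r$ form a lattice of determinant
$r^k$.  The convex body
\[
 |t|\log(2k)+\max_j|u_j|\log\phi\leq H
\]
has volume $2^{k+1}r^k/\kappa_k$, where
$\kappa_k=(k+1)\log(2k)(\log\phi)^k$.  One has $\kappa_2<0.97$ and
$\kappa_{k+1}/\kappa_k<0.84$.  By Minkowski's theorem, the body contains a
nonzero lattice vector.  Its coordinates are less than $r$ in absolute value.
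Hence $t\neq0$, and we may take $1\leq t<r$.

Let $D\in\cO$ be the norm from $K(\xi)$ to $K$ of the sum in the conclusion.
That sum divides $D$ in $\cO[\xi]$ and is sent to zero by \eqref{eq:hom}, so
$D\in\fp$.  Every conjugate of $\xi$ over $\Q$ has absolute value
$\phi^{\pm1/t}$.  Every conjugate of $D$ therefore has absolute value at most
$(2k)^t\phi^{\max|u_j|}\leq e^H$.  Thus $N_{K/\Q}(D)$ is a multiple of $p$ of
absolute value at most $e^{4H}<p$, and $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(1) Take $K=\Q(\sqrt5,i)$ and $\omega=i$.  Then
$\sqrt5\,F_n=i^n(\gamma^n-\gamma^{-n})$.  In particular, $\gamma^r\equiv\pm1$
modulo any prime ideal dividing $F_r$.  Complex conjugation sends $\gamma$ to
$-\gamma$, so there are prime ideals $\fp$ and $\fq$ above $p$ and $q$ modulo
which $\gamma^r\equiv1$.  Write $S\in\cA_k$ as $F_{n_1}+\dots+F_{n_k}$ with
$n_j\geq0$.  If $p\mid S$, then Lemma~\ref{lem:zero} gives
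$\sum_ji^{n_j}(\xi^{u_j}-\xi^{-u_j})=0$.  The homomorphism \eqref{eq:hom} for
$\fq$ turns this into $\sqrt5\,S\in\fq$, so $q\mid S$.  The converse follows by
symmetry.

(2) We use the classical factorization (see \cite{BMS})
\[
 L_{5r}/L_r=L_r^4+5L_r^2+5=A_-A_+,\qquad A_\pm=5F_r^2\pm5F_r+1.
\]
A prime greater than $11$ that divides $A_-A_+$ divides $F_{10r}$, but none of
$F_{5r}$, $F_{2r}=F_rL_r$ and $F_{10}$.  Hence $z(p)=z(q)=10r$.

Assume that $p\mid F_n+F_m$; by symmetry it suffices to prove
$q\mid F_n+F_m$.  If $n\equiv m\pmod2$, the sum equals $F_uL_v$, where $u,v$
are $(n\pm m)/2$ in some order.  An odd prime divides $L_v$ exactly when its
rank divides $2v$ but not $v$.  So divisibility of $F_uL_v$ by an odd prime
depends only on the rank, and we are done.

Now let $n$ be odd and $m$ even, and take $K=\Q(e^{2\pi i/5})$.  The conjugates
$\phi^{5r}$ and $-\phi^{-5r}$ have sum $L_{5r}$ and product $-1$.  We can
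therefore choose $\fp$ and $\fq$ above $p$ and $q$ modulo which
$\phi^{5r}\equiv1$.  By \eqref{eq:order}, the order of $\phi$ modulo $\fp$ is
exactly $5r$.  Choose $\omega$ with $\omega^5=1$ and
$\omega^r\equiv\phi^r\pmod\fp$.  Applied to \eqref{eq:binet},
Lemma~\ref{lem:zero} gives $x=\omega^m\xi^{u_1}$ and $y=\omega^n\xi^{u_2}$ with
\[
 x-x^{-1}+y+y^{-1}=0,
\]
and \eqref{eq:hom} sends $x,y$ to $\phi^m,\phi^n$.  For $\alpha=xy$ and
$\beta=x/y$, the equation becomes
\begin{equation}\label{eq:curve}
 \alpha\beta+\alpha+\beta=1,\qquad\text{that is,}\qquad
 (1+\alpha)(1+\beta)=2.
\end{equation}

Each of $\alpha,\beta,\alpha\beta$ is a $K$-multiple of one element of the
basis $1,\xi,\dots,\xi^{t-1}$.  If neither $\alpha$ nor $\beta$ were in $K$,
then \eqref{eq:curve} would give $\alpha\beta=1$ and $\alpha+\beta=0$.  Then
$|\alpha|=1$, so $u_1+u_2=0$ and $\alpha\in K$, a contradiction.  Thus one of
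$\alpha,\beta$ lies in $K$, and by \eqref{eq:curve} both do.  Each is therefore
of the form $\epsilon\phi^j$ with $\epsilon^5=1$ and $j\in\Z$.

Since $2$ is prime in $\cO$, one of the two is congruent to $1$ modulo $2$.  As
$\phi^3\equiv1\pmod2$, its factor $\epsilon$ satisfies $\epsilon^3\equiv1$, so
$\epsilon=1$.  The other is then real, by \eqref{eq:curve}.  We conclude that
$\alpha=\phi^g$ and $\beta=\phi^h$ with $g,h\in\Z$.  Reduction by
\eqref{eq:hom} gives $g\equiv m+n$ and $h\equiv m-n\pmod{5r}$.  Therefore
\[
 \sqrt5\,\phi^m(F_n+F_m)=(1+\phi^{m+n})(1+\phi^{m-n})-2
\]
is congruent modulo $\fq$ to $(1+\phi^g)(1+\phi^h)-2=0$.

(3) The numbers $A_\pm$ are odd, are congruent to $1$ modulo $5F_r$, and differ
by $10F_r$.  Hence they are coprime.  Both exceed $\phi^{2r-1}>e^{4r/5}$.  If
each has at most $r^{1/3}/5$ prime factors, then each has a prime factor larger
than $\exp(4r^{2/3})$, and (2) applies.
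\end{proof}

\section{Verification}\label{sec:verify}

Table~\ref{tab:73} is used only for Theorem~\ref{thm:three}.  It was obtained
without software, by running the recurrence modulo $p$ and $q$ and subtracting
neighbouring Fibonacci numbers.  Both runs reach $0$ at $n=73$, which checks
the residues.  A reader who prefers a machine check can test the assertion
about $S'$ directly with the Python fragment below.  It has not been run for
this note, and the proof does not depend on it.
\begin{verbatim}
F = [0, 1]
while len(F) < 74:
    F.append(F[-1] + F[-2])
for ell in (9375829, 86020717):
    for n in range(73):
        for a in range(min(n, 36) + 1):
            for b in range(a + 1):
                for x in (F[a] + F[b], F[a] - F[b]):
                    for S in (F[n] + x, F[n] - x):
                        assert S == 0 or S % ell != 0
\end{verbatim}

\section{Concluding remarks}

Apart from Wall--Sun--Sun primes, equal signatures account for every positive
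integer-valued solution of \eqref{eq:main}.  Those primes could behave
differently: if one of them, $W$, divided no member of $\cA_k$ exactly once,
then $f(W)$ could be chosen freely.  Integrality is also essential to our
proof, and we have not classified the complex-valued solutions.

We expect that for every $k$ there are infinitely many pairs of distinct primes
with $p\sim_kq$.  This is not proved here, and for $k\geq4$ we have not
exhibited a single pair.  By Theorem~\ref{thm:size}, the full statement would
follow if, for each $\varepsilon>0$, the number $F_r$ had two distinct prime
factors above $\exp(r^{1-\varepsilon})$ for infinitely many primes $r$.  For
$k=2$ it is enough that $\Omega(L_{5r})\leq r^{1/3}/5$ for infinitely many
primes $r$, whereas a typical integer of that size has about $\log r$ prime
factors.  Both conditions lie far beyond present lower bounds for the largest
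prime factor of $F_n$, which are polynomial in $n$; see \cite{Jaswal}.

\end{document}
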